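\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{On $F$-thresholds of generic sparse ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\fa$ be an ideal generated by any number of polynomials with prescribed monomials and algebraically independent coefficients. We show that, for large primes $p$, the $F$-thresholds of $\fa$ modulo $p$ are rational functions of $p$ on each residue class modulo an explicit integer $N$. This solves, for all such ideals, problems posed by Musta\c{t}\u{a}, Takagi and Watanabe. The classes on which a threshold equals its limit form a union of subgroups of $(\Z/N\Z)^\times$. For the $F$-pure threshold of a hypersurface we determine these classes by a lattice point criterion. We also prove for $\fa$ the conjecture of Musta\c{t}\u{a} and Srinivas comparing multiplier ideals and test ideals.
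\end{abstract}
\maketitle

\section{Introduction}

The $F$-thresholds of an ideal were introduced by Musta\c{t}\u{a}-Takagi-Watanabe \cite{MTW}. When an ideal of characteristic zero is reduced modulo $p$, these numbers converge to jumping numbers of its multiplier ideals as $p\to\infty$. The problems of \cite[Section~3]{MTW} ask when they are rational functions of $p$ on residue classes, and when the integers that define them are polynomials in $p$ on residue classes. Some hypothesis is necessary, since the thresholds of the cone over an elliptic curve detect its supersingular primes. The known cases include monomial ideals (Budur-Musta\c{t}\u{a}-Saito \cite{BuMS}), diagonal and binomial hypersurfaces (Hern\'andez \cite{H1,H2}), and the generic form of a given degree (Hern\'andez-Teixeira-Witt \cite{HTW}, Smith-Vraciu \cite{SV}). We prove that, for generic coefficients, no hypothesis is needed on the monomials or on the number of generators. For the same ideals we prove the conjecture of Musta\c{t}\u{a}-Srinivas \cite{MS}. Its counterpart for log canonicity is due to Hern\'andez \cite{H3} and Takagi \cite{T}.

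Let $\N$ be the set of nonnegative integers and $\N_+=\N\setminus\{0\}$. We write $|k|$ for the sum of the coordinates of a vector $k$ and put $\one=(1,\dots,1)$. Inequalities between vectors, strict or not, are meant in every coordinate.

Fix nonzero vectors ${\bf a}_1,\dots,{\bf a}_M\in\N^n$ and a partition of $\{1,\dots,M\}$ into nonempty sets $I_1,\dots,I_r$. Let $S=\Z[\xi_1,\dots,\xi_M]$ and put
\[ f_l=\sum_{i\in I_l}\xi_ix^{{\bf a}_i},\qquad \fa=(f_1,\dots,f_r)\subseteq S[x]=S[x_1,\dots,x_n]. \]
For $\kappa\in\N^r$ let $f^\kappa=\prod_l f_l^{\kappa_l}$. Let $A$ be the matrix with columns ${\bf a}_i$, let $B$ be the $r\times M$ matrix defined by $(Bs)_l=\sum_{i\in I_l}s_i$, and let $\hat A$ be obtained by placing $A$ above $B$. Throughout the paper, $N$ is the least common multiple of the nonzero minors, of all sizes, of $\hat A$.

Put $K_0=\Q(\xi)$ and $K_p=\F_p(\xi)$. An ideal $J\subseteq S[x]$ generates ideals $J_0\subseteq K_0[x]$ and $J_p\subseteq K_p[x]$. If $P$ is a closed point of ${\rm Spec}\:S$, it also generates an ideal $J_P$ in the polynomial ring over the residue field of $P$.

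Suppose that $J_0$ is proper and contains a power of $\fa_0$. For large $p$ and $q=p^e$, let $J_p^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $J_p$, and define
\[ \nu^J(q)=\max\{\nu\in\N\mid \fa_p^\nu\not\subseteq J_p^{[q]}\},\qquad c^J(p)=\lim_{e\to\infty}\frac{\nu^J(p^e)}{p^e}. \]
The number $c^J(p)$ is the {\it $F$-threshold\/} of $\fa_p$ with respect to $J_p$. It does not change when the field $K_p$ is extended. For $J=\fm=(x_1,\dots,x_n)$ it is the {\it $F$-pure threshold\/} ${\rm fpt}(\fa_p)$.

\begin{theorem}\label{main}
There are numbers $p_0$ and $\lambda^J\in N^{-1}\Z$ such that the following holds for each $h\in(\Z/N\Z)^\times$.

{\rm (a)} For every $e\geq1$ there is a polynomial $P_{h,e}$ of degree $e$, with coefficients in $N^{-1}\Z$, such that $\nu^J(p^e)=P_{h,e}(p)$ for all primes $p\geq p_0$ in the class $h$.

{\rm (b)} There is an eventually periodic sequence $\epsilon_1,\epsilon_2,\dots$ in $N^{-1}\Z\cap[0,M+r]$ such that, for the same primes,
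\[ c^J(p)=\lambda^J-\sum_{j=1}^\infty \epsilon_jp^{-j}. \]
In particular, $c^J(p)$ is a rational function of $p$ on these primes.
\end{theorem}

Observe that $N$ is independent of $J$ and that $p_0$ is independent of $e$. The $\epsilon_j$ are read off from a finite graph attached to $h$. Hern\'andez, Teixeira and Witt have announced a study, by integer programming, of the Frobenius powers of arbitrary monomial ideals. This would overlap with the case $r=1$ of Theorem~\ref{main} and Corollary~\ref{jump}; we know of no published proof.

For an ideal $I$ of a polynomial ring over $K_p$ or over a perfect field of characteristic $p$, let $I^{[1/q]}$ be the smallest ideal $I'$ with $I\subseteq I'^{[q]}$. The {\it test ideal\/} $\tau(I^t)$ is the union of the increasing sequence $(I^{\lceil tp^e\rceil})^{[1/p^e]}$ (see \cite{BMS}). The conjecture of Musta\c{t}\u{a}-Srinivas predicts that, at a Zariski dense set of closed points, the multiplier ideals reduce to the test ideals for all $t$ simultaneously. For $u\in\N_+^n$ put
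\begin{equation}\label{lambda}
\lambda(u)=\max\{|s|\mid s\in\R^M,\ s\geq0,\ As\leq u,\ Bs\leq\one\}.
\end{equation}
For $u=\one$ this linear program was considered by Shibuta-Takagi \cite{ST}. Let $\fb(t)\subseteq S[x]$ be generated by the polynomials $f^\kappa x^{u-\one}$ with $|\kappa|+\lambda(u)>t$.

\begin{theorem}\label{MS}
For all $t\geq0$, the multiplier ideal of $\fa_0^t$ is $\fb(t)_0$. For every prime $p\equiv1\pmod{N^2}$ there is a nonzero $\Delta_p\in\F_p[\xi]$ such that
\[ \tau(\fa_P^t)=\fb(t)_P\quad\text{for all $t\geq0$} \]
at every closed point $P$ of characteristic $p$ with $\Delta_p(P)\neq0$. Thus the conjecture of Musta\c{t}\u{a}-Srinivas holds for $\fa_0$.
\end{theorem}

It will follow that $\lambda^J$ is the least $t$ for which the multiplier ideal of $\fa_0^t$ lies in $J_0$. In particular, $\lambda^\fm$ is the log canonical threshold at the origin. We show that the classes on which $c^J(p)=\lambda^J$ form a union of subgroups (Theorem~\ref{union}), and we compute them when $r=1$ and $J=\fm$ (Theorem~\ref{criterion}). In Section~7 we treat arbitrary nonzero integer coefficients when the columns of $\hat A$ are linearly independent. Other special coefficients, and the general case of the conjecture, are outside the scope of this paper.

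\section{Proof of Theorem~\ref{main}}

Let $D_e$ be the set of vectors $\sum_{j=0}^{e-1}p^jk_j$ with $k_j\in\N^M$ and $Bk_j\leq(p-1)\one$ for all $j$. For $u\in\N_+^n$ define
\[ \mu_e(u)=\max\{|k|\mid k\in D_e,\ Ak<p^eu\},\qquad V_p(u)=\lim_{e\to\infty}\mu_e(u)/p^e. \]
The sequence $\mu_e(u)/p^e$ is nondecreasing and is bounded by $\lambda(u)$, so
\[ 0\leq V_p(u)\leq\lambda(u)\leq r. \]
Let $L$ be $r$ times the largest entry of $A$, let $U=\{1,\dots,L\}^n$, and let $[u]\in U$ be the vector with coordinates $\min(u_j,L)$. Every $k\in D_e$ satisfies $Ak<p^eL\one$. The functions $\mu_e$, $V_p$ and $\lambda$ are nondecreasing in $u$ and take the same value at $u$ as at $[u]$.

The first lemma extends to several generators a computation made for one polynomial in \cite{HTW0}.

\begin{lemma}\label{root}
Let $q=p^e$ and $\nu\in\N$. The ideal $(\fa_p^\nu)^{[1/q]}$ is generated by the polynomials $f^\kappa x^{u-\one}$ with $\kappa\in\N^r$, $u\in U$ and $q|\kappa|+\mu_e(u)\geq\nu$. If $P$ is a closed point of characteristic $p$, then $(\fa_P^\nu)^{[1/q]}$ is contained in the ideal generated by their images.
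\end{lemma}

\begin{proof}
The $f^m$ with $|m|\geq\nu$ generate $\fa^\nu$. Write $m=q\kappa+m'$ with $0\leq m'<q\one$. A multinomial coefficient is prime to $p$ exactly when its lower entries add without carrying in base $p$. Hence there are $n_k\in\F_p^\times$ such that
\begin{equation}\label{expand}
f^m=\sum_{k\in D_e,\ Bk=m'}\big(n_kf^\kappa x^{\lfloor Ak/q\rfloor}\big)^q\,\xi^kx^{Ak-q\lfloor Ak/q\rfloor}.
\end{equation}
The monomials in $\xi$ and $x$ with all exponents less than $q$ form a basis of $K_p[x]$ over its subring of $q$-th powers, and different $k$ in \eqref{expand} give different members of this basis. By \cite[Proposition~2.5]{BMS}, $I^{[1/q]}$ is generated by the $q$-th roots of the coordinates of a set of generators of $I$. So $(\fa_p^\nu)^{[1/q]}$ is generated by the $f^\kappa x^{\lfloor Ak/q\rfloor}$ with $k\in D_e$ and $q|\kappa|+|k|\geq\nu$. Now $\lfloor Ak/q\rfloor+\one\in U$, and $x^{\lfloor Ak/q\rfloor}$ divides $x^{u-\one}$ if and only if $Ak<qu$. This proves the first assertion. The second follows by specializing \eqref{expand}.
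\end{proof}

A Gr\"obner basis of $J_0$ reduces to a Gr\"obner basis of $J_p$ for almost all $p$. Therefore a given element of $S[x]$ lies in $J_p$, for large $p$, if and only if it lies in $J_0$. The set
\[ X=\{(\kappa,u)\in\N^r\times U\mid f^\kappa x^{u-\one}\notin J_0\} \]
is finite and nonempty. By Lemma~\ref{root}, for all large $p$ and all $e$,
\begin{equation}\label{reduction}
\nu^J(p^e)=\max_{(\kappa,u)\in X}\big(p^e|\kappa|+\mu_e(u)\big),\qquad
c^J(p)=\max_{(\kappa,u)\in X}\big(|\kappa|+V_p(u)\big).
\end{equation}
In particular, ${\rm fpt}(\fa_p)=V_p(\one)$. We define
\begin{equation}\label{lambdaJ}
\lambda^J=\max_{(\kappa,u)\in X}\big(|\kappa|+\lambda(u)\big).
\end{equation}

Let $q=p^a$. Separating the $a$ leading digits of an element of $D_{a+e}$, and then letting $e\to\infty$, gives
\begin{align}
\mu_{a+e}(u)&=\max\{p^e|k|+\mu_e(qu-Ak)\mid k\in D_a,\ Ak<qu\},\label{rec}\\
qV_p(u)&=\max\{|k|+V_p(qu-Ak)\mid k\in D_a,\ Ak<qu\}.\label{bellman}
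\end{align}
If $k$ is as in these formulas and $s$ is feasible in \eqref{lambda} for $qu-Ak$, then $(k+s)/q$ is feasible for $u$. Thus
\begin{equation}\label{loss}
|k|+\lambda(qu-Ak)\leq q\lambda(u).
\end{equation}

We shall replace the choice of $k\in D_1$ in \eqref{rec} by a choice from a finite set that depends only on $p$ modulo $N$. The method is Gomory's relaxation of an integer program \cite{G}. We keep the nearly optimal solutions as well, because a smaller leading digit may be compensated by the later ones.

\begin{lemma}\label{round}
Let $E$ be an integer matrix with $m$ columns. There is a constant $C$ such that, for all $b\in E\Z^m$ and $z^*\in\R^m$, some $z\in\Z^m$ satisfies $Ez=b$ and $\|z-z^*\|\leq C(1+\|Ez^*-b\|)$.
\end{lemma}

\begin{proof}
A linear section of $E$ over its image provides a real solution of $Ez=b$ at distance $O(\|Ez^*-b\|)$ from $z^*$. The integer solutions form a coset of $\Z^m\cap\ker E$, which is cocompact in $\ker E$.
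\end{proof}

Now let $E=(\hat A\mid{\rm Id})$, with columns $E_1,\dots,E_{M+n+r}$. Fix $u\in U$ and put $\hat u=(u,\one)\in\Z^{n+r}$. Then $\lambda(u)$ is the maximum of $|s|$ on the polytope of all $z=(s,y)\geq0$ with $Ez=\hat u$. Let $Z(u)$ be the set of indices $i$ such that $z_i=0$ for every maximizer. By strict complementary slackness \cite[Section~7.9]{Sch}, there are $\gamma_i>0$ such that
\begin{equation}\label{slack}
t\lambda(u)-|s|=\sum_{i\in Z(u)}\gamma_iz_i\quad\text{whenever $z=(s,y)$ and $Ez=t\hat u$.}
\end{equation}
Let $\Lambda(u)$ be the group generated by the $E_i$ with $i\notin Z(u)$. By Cramer's rule the vertices of the polytope have coordinates in $N^{-1}\Z$. Taking a maximizing vertex shows that $N\lambda(u)\in\Z$ and $N\hat u\in\Lambda(u)$.

A {\it pattern\/} at $u$ is a vector $\zeta\in\N^{Z(u)}$ such that $\zeta_i\geq1$ for all $i>M$ in $Z(u)$ and
\[ \delta(\zeta):=\sum_{i\in Z(u)}\gamma_i\zeta_i\leq M+r. \]
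There are finitely many patterns. Define $u^\zeta\in U$ by
\[ u^\zeta_j=\begin{cases}\min(\zeta_{M+j},L)&\text{if $M+j\in Z(u)$,}\\ L&\text{otherwise.}\end{cases} \]
For $t\in\Z$, call $\zeta$ {\it $t$-admissible\/} if $t\hat u-\sum_{i\in Z(u)}\zeta_iE_i\in\Lambda(u)$. This condition depends only on $t$ modulo $N$.

\begin{lemma}\label{pattern}
Let $t\in\N_+$. If $k\in\N^M$ satisfies $\hat Ak<t\hat u$ and $|k|\geq t\lambda(u)-M-r$, then there is a $t$-admissible pattern $\zeta$ with
\begin{equation}\label{pat}
|k|=t\lambda(u)-\delta(\zeta)\quad\text{and}\quad [tu-Ak]\leq u^\zeta.
\end{equation}
Conversely, if $t$ is sufficiently large, then for each $t$-admissible $\zeta$ there is such a $k$ for which \eqref{pat} holds with $[tu-Ak]=u^\zeta$.
\end{lemma}

\begin{proof}
Given $k$, take for $\zeta$ the coordinates of $(k,t\hat u-\hat Ak)$ indexed by $Z(u)$ and apply \eqref{slack}. For the converse, choose a maximizer $z^*$ with $z_i^*>0$ for all $i\notin Z(u)$. Apply Lemma~\ref{round} to the columns outside $Z(u)$, with $b=t\hat u-\sum\zeta_iE_i$ and the approximate solution $tz^*$. We get an integer vector $z=(k,y)$ with $Ez=t\hat u$, $z_i=\zeta_i$ for $i\in Z(u)$, and $z_i=tz_i^*+O(1)$ otherwise. For large $t$ the latter coordinates are at least $L$. Then $k\geq0$, $y\geq\one$ and $[tu-Ak]=u^\zeta$, and \eqref{slack} gives the value of $|k|$.
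\end{proof}

For $h\in(\Z/N\Z)^\times$, let $G_h$ be the directed graph on $U$ with one edge from $u$ to $u^\zeta$ for each $h$-admissible pattern $\zeta$ at $u$. The {\it loss\/} of this edge is
\[ \epsilon(\zeta)=\delta(\zeta)-\lambda(u^\zeta). \]
Taking $t$ in Lemma~\ref{pattern} to be a large prime in the class $h$ and using \eqref{loss}, we see that $\epsilon(\zeta)\in N^{-1}\Z\cap[0,M+r]$.

\begin{proposition}\label{graph}
For all large primes $p$ in the class $h$, all $u\in U$ and all $e\geq0$,
\begin{equation}\label{graphrec}
\mu_{e+1}(u)=\max_\zeta\big(p^e(p\lambda(u)-\delta(\zeta))+\mu_e(u^\zeta)\big),
\end{equation}
where $\zeta$ runs over the edges of $G_h$ leaving $u$. Consequently,
\begin{equation}\label{deficit}
p\big(\lambda(u)-V_p(u)\big)=\min_\zeta\big(\epsilon(\zeta)+\lambda(u^\zeta)-V_p(u^\zeta)\big).
\end{equation}
\end{proposition}

\begin{proof}
For $a=1$ the conditions on $k\in\N^M$ in \eqref{rec} say that $\hat Ak<p\hat u$. Let $s$ be optimal in \eqref{lambda}. The vector with coordinates $\max(\lceil ps_i\rceil-1,0)$ satisfies these conditions, so $\mu_{e+1}(u)\geq p^e(p\lambda(u)-M)$. Since $\mu_e\leq rp^e$, any $k$ attaining the maximum in \eqref{rec} has $|k|\geq p\lambda(u)-M-r$. The two halves of Lemma~\ref{pattern} now give the two inequalities in \eqref{graphrec}. Dividing by $p^e$ and passing to the limit gives \eqref{deficit}.
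\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By iterating \eqref{graphrec} and substituting in \eqref{reduction}, we find that $\nu^J(p^e)$ is the maximum of
\[ \big(|\kappa|+\lambda(u)\big)p^e-\sum_{j=1}^e\epsilon_jp^{e-j}-\lambda(u') \]
over all $(\kappa,u)\in X$ and all paths of length $e$ in $G_h$ starting at $u$. Here $\epsilon_1,\dots,\epsilon_e$ are the losses along the path and $u'$ is its endpoint. Each of these polynomials in $p$ has degree $e$ and coefficients in $N^{-1}\Z$, and all coefficients but the leading one lie in $[-M-2r,0]$. If $p-1>N(M+2r)$, their values at $p$ are therefore ordered in the same way as their coefficient sequences are ordered lexicographically. The lexicographically largest polynomial is $P_{h,e}$. This proves~(a).

By \eqref{deficit}, $\lambda(u)-V_p(u)$ is the minimum of $\sum_j\epsilon_jp^{-j}$ over the infinite paths starting at $u$. For one large prime in the class $h$, select at each vertex an edge attaining the minimum in \eqref{deficit}. The path that follows the selected edges is minimizing and eventually periodic. Its sequence of losses is lexicographically least, so it is minimizing for every large prime in the class. The maximum over $X$ in \eqref{reduction} is again lexicographic, and (b) follows.
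\end{proof}

{\bf Example.} Let $r=1$, with exponents $(5,0)$, $(0,4)$, $(3,2)$. For $u=\one$ one has $\lambda(u)=9/20$, $Z(u)=\{3,4,5\}$ and $\delta(\zeta)=\zeta_3/10+\zeta_4/5+\zeta_5/4$. A pattern is $h$-admissible when
\[ 3\zeta_3+\zeta_4\equiv h\pmod5,\qquad 2\zeta_3+\zeta_5\equiv h\pmod4. \]
Suppose that $h\equiv-1\pmod{20}$. Then $\zeta=(1,1,1)$ is a loop of loss $1/10$. Since $\lambda(u^\zeta)\leq\min(1,\zeta_4/5+\zeta_5/4)$, all other edges leaving $\one$ have greater loss. Hence
\[ {\rm fpt}(\fa_p)=\frac9{20}-\frac1{10(p-1)} \]
for large $p\equiv-1\pmod{20}$, in agreement with \cite[Section~4]{MTW}.

\section{Test ideals}

For a nonzero ideal $I$, the test ideals are right continuous: $\tau(I^{t+\eta})=\tau(I^t)$ for all sufficiently small $\eta>0$ (see \cite[Section~2]{BMS}). The values of $t$ at which they change are the {\it $F$-jumping numbers\/} of $I$.

\begin{proposition}\label{tau}
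For every prime $p$ and every $t\geq0$, the ideal $\tau(\fa_p^t)$ is generated by the $f^\kappa x^{u-\one}$ with $\kappa\in\N^r$, $u\in U$ and $|\kappa|+V_p(u)>t$.
\end{proposition}

\begin{proof}
If $|\kappa|+V_p(u)>t$, then $p^e|\kappa|+\mu_e(u)\geq\lceil tp^e\rceil$ for large $e$, so $f^\kappa x^{u-\one}\in\tau(\fa_p^t)$ by Lemma~\ref{root}. By the same lemma, $\tau(\fa_p^{t+\eta})$ is generated by polynomials $f^\kappa x^{u-\one}$ with $|\kappa|+V_p(u)\geq t+\eta$. Right continuity gives the opposite inclusion.
\end{proof}

The second half of this argument applies at closed points too. Since $V_p\leq\lambda$, it shows that
\begin{equation}\label{upper}
\tau(\fa_P^t)\subseteq\fb(t)_P\quad\text{whenever $\fa_P\neq0$.}
\end{equation}

\begin{corollary}\label{jump}
Let $h\in(\Z/N\Z)^\times$ and $t_0\in\N_+$. There are rational functions $R_1,\dots,R_m$ and ideals ${\mathfrak c}_1,\dots,{\mathfrak c}_m$ of $S[x]$ with the following property. For all large primes $p$ in the class $h$, the $F$-jumping numbers of $\fa_p$ in $(0,t_0]$ are exactly $R_1(p)<\dots<R_m(p)$, and the test ideal at $R_j(p)$ is $({\mathfrak c}_j)_p$.
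\end{corollary}

\begin{proof}
For $t\leq t_0$, only the finitely many generators with $|\kappa|\leq t_0+1$ are needed in Proposition~\ref{tau}. The numbers $|\kappa|+V_p(u)$ are rational functions of $p$ on the class $h$. Their order among themselves and relative to $0$ and $t_0$ is therefore constant for large $p$. Finally, for large $p$, two sets of these generators generate the same ideal over $K_p$ if and only if they do so over $K_0$.
\end{proof}

{\bf Remark.} Unlike $F$-thresholds, test ideals can shrink when $K_p$ is replaced by its algebraic closure. Corollary~\ref{jump} is asserted over $K_p$ only. For the same reason, Theorem~\ref{MS} needs a separate argument.

\section{Proof of Theorem~\ref{MS}}

Let $p\equiv1\pmod{N^2}$ and $u\in U$. Choose a maximizing vertex $s$ in \eqref{lambda} and put $b=Bs$ and $v_0=As$. These vectors have coordinates in $N^{-1}\Z$, and $|b|=\lambda(u)$. Define $\theta\in[0,1]^n$ as follows: $\theta_j=0$ if $v_{0,j}=0$, and otherwise $\theta_j$ is the element of $(0,1]$ congruent to $v_{0,j}$ modulo $\Z$. Then
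\begin{equation}\label{divides}
0\leq v_0-\theta\leq u-\one.
\end{equation}
For $v\in\Q^n$ let
\[ Q(v)=\{s'\in\R^M\mid s'\geq0,\ As'=v,\ Bs'=b\}, \]
and let $W$ be the set of $v\in\theta+\N^n$ with $Q(v)\neq\emptyset$. It is finite and contains $v_0$. For $v,v'\in W$, let $H_{v,v'}\in\F_p[\xi]$ be the coefficient of $x^{pv'-v}$ in $f^{(p-1)b}$.

The matrix $H=(H_{v,v'})$ is a twisted Hasse-Witt matrix. We show that it is invertible by isolating one monomial of its determinant, in the manner of Wan \cite{W} and Adolphson-Sperber \cite{AS1}.

\begin{lemma}\label{det}
The polynomial $\det H$ is not zero.
\end{lemma}

\begin{proof}
Choose $\omega\in\R^M$ with coordinates linearly independent over $\Q$. For $v\in W$ the linear form $\omega$ has a unique minimizer $s(v)$ on $Q(v)$. This is a vertex, so $s(v)\in N^{-2}\Z^M$ and $(p-1)s(v)\in\N^M$.

Each term in the expansion of $\det H$ is a multiple of $\prod_v\xi^{k_v}$, where $\sigma$ is a permutation of $W$ and the vectors $k_v\in\N^M$ satisfy $Ak_v=p\sigma(v)-v$ and $Bk_v=(p-1)b$. Since $(k_v+s(v))/p\in Q(\sigma(v))$, we have
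\[ \omega\cdot k_v\geq p\,\omega\cdot s(\sigma(v))-\omega\cdot s(v), \]
with equality only if $k_v=ps(\sigma(v))-s(v)$. The $\omega$-degree of the term is thus at least $(p-1)\sum_v\omega\cdot s(v)$.

Suppose that it equals this bound. Then for every $v$ we have $s(\sigma(v))-s(v)\in\Z^M$ and $s(v)\leq ps(\sigma(v))$. On each block $I_l$, both $s(v)$ and $s(\sigma(v))$ are nonnegative with sum $b_l\leq1$. If they differed on that block, they would be distinct unit vectors there, contradicting $s(v)\leq ps(\sigma(v))$. So $s(\sigma(v))=s(v)$, whence $\sigma$ is the identity and $k_v=(p-1)s(v)$. The coefficient of this single term is a product of multinomial coefficients with upper entries $(p-1)b_l<p$, so it is nonzero in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MS}]
Let $\Delta_p$ be the product of $\xi_1\cdots\xi_M$ and of the determinants of Lemma~\ref{det}, one for each $u\in U$. Let $P$ be a closed point of characteristic $p$ with $\Delta_p(P)\neq0$. We work over its residue field, which is perfect.

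Fix $u$ and keep the notation above. The monomials $x^\beta$ with $0\leq\beta<p\one$ form a basis over the subring of $p$-th powers, and $x^{(p-1)\theta}$ is one of them. Let $v\in W$. A monomial $x^{v-\theta+Ak}$ of $x^{v-\theta}f^{(p-1)b}$ contributes to the coordinate along $x^{(p-1)\theta}$ exactly when $v'=(v+Ak)/p$ lies in $\theta+\N^n$. In that case $v'\in W$, because $(s(v)+k)/p\in Q(v')$. This coordinate is therefore the $p$-th power of
\[ \sum_{v'\in W}H_{v,v'}(P)^{1/p}x^{v'-\theta}. \]
Since $H(P)$ is invertible, the ideal $I$ generated by the $x^{v-\theta}$, $v\in W$, satisfies
\[ I\subseteq(f^{(p-1)b}I)^{[1/p]}. \]
For any ideal $I'$ one has $g\,I'^{[1/q]}=(g^qI')^{[1/q]}$ and $(I'^{[1/q]})^{[1/p]}=I'^{[1/pq]}$. By induction, $I\subseteq(f^{(q-1)b}I)^{[1/q]}$ for every power $q$ of $p$. By \eqref{divides} we have $x^{u-\one}\in I$, so
\[ f^\kappa x^{u-\one}\in\big(\fa_P^{\,q|\kappa|+(q-1)\lambda(u)}\big)^{[1/q]}. \]
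If $|\kappa|+\lambda(u)>t$ and $q$ is large, the right-hand side is contained in $\tau(\fa_P^t)$. Together with \eqref{upper}, this gives $\tau(\fa_P^t)=\fb(t)_P$ for all $t\geq0$.

By Dirichlet's theorem the points $P$ just considered are dense in ${\rm Spec}\:S$. Fix $t$, and let ${\mathcal J}\subseteq S[x]$ be an ideal such that ${\mathcal J}_0$ is the multiplier ideal of $\fa_0^t$. The theorem of Hara-Yoshida \cite{HY} (see also \cite[Section~3]{MS}) states that $\tau(\fa_P^t)={\mathcal J}_P$ for all closed points of a dense open set depending on $t$. So ${\mathcal J}$ and $\fb(t)$ agree at a dense set of closed points, and ${\mathcal J}_0=\fb(t)_0$ by generic freeness.
\end{proof}

By \eqref{lambdaJ}, $\fb(t)_0\subseteq J_0$ if and only if $t\geq\lambda^J$. This is the interpretation of $\lambda^J$ stated in the introduction.

\section{Classes on which the limit is attained}

Let ${\mathcal E}^J\subseteq(\Z/N\Z)^\times$ be the set of classes $h$ for which all the $\epsilon_j$ of Theorem~\ref{main} vanish. For large $p$, one has $c^J(p)=\lambda^J$ exactly when the class of $p$ lies in ${\mathcal E}^J$.

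\begin{theorem}\label{union}
The set ${\mathcal E}^J$ contains $1$ and is a union of subgroups.
\end{theorem}

\begin{proof}
By \eqref{reduction} and \eqref{lambdaJ}, it is enough to prove this for the set of classes on which $V_p(u)=\lambda(u)$, for each $u\in U$.

The class $1$ is treated as in \cite{H3,ST}. Let $p\equiv1\pmod N$, let $s$ be a maximizing vertex in \eqref{lambda}, and put $k=(p-1)s\in D_1$. Then $pu-Ak\geq u$, so \eqref{bellman} gives $pV_p(u)\geq(p-1)\lambda(u)+V_p(u)$. Hence
\begin{equation}\label{classone}
V_p(u)=\lambda(u)\quad\text{for all $p\equiv1\pmod N$.}
\end{equation}

Now let $p$ be a large prime, let $q=p^a$ with $a\geq1$, and let $p'\equiv q\pmod N$ be another large prime. Put $U_0=\{u\in U\mid V_p(u)=\lambda(u)\}$. We must show that $V_{p'}=\lambda$ on $U_0$. For $u\in U_0$, choose $k\in D_a$ attaining the maximum in \eqref{bellman} and put $u'=[qu-Ak]$. By \eqref{loss},
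\[ q\lambda(u)=|k|+V_p(u')\leq|k|+\lambda(u')\leq q\lambda(u). \]
Thus $u'\in U_0$ and $q\lambda(u)-|k|=\lambda(u')\leq r$. Lemma~\ref{pattern}, with $t=q$, provides a $p'$-admissible pattern $\zeta$ with $\delta(\zeta)=\lambda(u')$ and $u^\zeta\geq u'$. By \eqref{deficit},
\[ p'\big(\lambda(u)-V_{p'}(u)\big)\leq\delta(\zeta)-V_{p'}(u^\zeta)\leq\lambda(u')-V_{p'}(u'). \]
The maximum on $U_0$ of the nonnegative function $\lambda-V_{p'}$ is therefore zero.
\end{proof}

\begin{corollary}\label{pure}
Suppose that $f_1,\dots,f_r$ is a regular sequence at the origin for all large $p$. For large $p$, whether $K_p[x]/\fa_p$ is $F$-pure at the origin depends only on $p$ modulo $N$. The set of classes for which it is $F$-pure is empty or a union of subgroups.
\end{corollary}

\begin{proof}
By Fedder's criterion \cite{F}, $F$-purity means that $(f_1\cdots f_r)^{p-1}\notin\fm_p^{[p]}$, that is, $\mu_1(\one)=r(p-1)$. By \eqref{bellman} and the inequalities $V_p(\one)\leq V_p(u)\leq r$, this is equivalent to $V_p(\one)=r$. The set in question is thus empty if $\lambda(\one)<r$ and equals ${\mathcal E}^\fm$ otherwise.
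\end{proof}

\section{Hypersurfaces}

In this section $r=1$. Let $\lambda_0$ be the maximum of $|s|$ subject only to $s\geq0$ and $As\leq\one$, so that $\lambda^\fm=\min(\lambda_0,1)$. If $\lambda_0>1$, some $s\geq0$ has $|s|=1$ and $As<\one$. Rounding $(p-1)s$ shows that $\mu_1(\one)=p-1$ for large $p$, and then ${\rm fpt}(\fa_p)=1$ as in the proof of Corollary~\ref{pure}. We therefore assume that $\lambda_0\leq1$.

Let $\Phi$ be the set of maximizers. Let $I$ be the set of $i$ such that $s_i$ does not vanish identically on $\Phi$, and let $T$ be the set of $j$ such that $(As)_j=1$ on all of $\Phi$. Denote by $\bar A$ the submatrix of $A$ with rows $T$ and columns $I$. Let $\Lambda\subseteq\Z^T$ be the group and $C\subseteq\R^T$ the cone generated by its columns, and let $C^\circ$ be the relative interior of $C$.

Strict complementary slackness gives a linear form $w$ on $\R^T$ with positive coefficients that takes the value $1$ on every column of $\bar A$. A point $s^*$ in the relative interior of $\Phi$ has $s_i^*>0$ for $i\in I$ and $(As^*)_j<1$ for $j\notin T$. It shows that $\one\in C^\circ$ and $w(\one)=\lambda_0$. A vertex of $\Phi$ shows that $N\one\in\Lambda$. For $g\in(\Z/N\Z)^\times$ we may thus define
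\[ \rho(g)=\min\{w(v)\mid v\in C^\circ\cap(g\one+\Lambda)\}. \]
Adolphson-Sperber \cite[Section~4]{AS2} used such minima to bound sums of $p$-adic digits. We follow them in comparing the tails of a digit expansion with interior lattice points.

\begin{theorem}\label{criterion}
One has ${\rm fpt}(\fa_p)=\lambda_0$ for all large primes $p$ in the class $h$ if and only if $\rho(h^e)\leq1$ for all $e\geq0$.
\end{theorem}

\begin{proof}
Suppose that $V_p(\one)=\lambda_0$. Applying \eqref{bellman} repeatedly, we obtain $k_1,k_2,\dots\in D_1$ such that the vectors
\begin{equation}\label{states}
u_0=\one,\qquad u_e=pu_{e-1}-Ak_e
\end{equation}
lie in $\N_+^n$ and $\sum_e|k_e|p^{-e}=\lambda_0$. Then $\sum_ek_ep^{-e}\in\Phi$. So every $k_e$ is supported on $I$, and the projection $v_e$ of $u_e$ to $\Z^T$ equals $\sum_{j>e}p^{e-j}\bar Ak_j$. It follows that
\[ v_e\in C\cap(p^e\one+\Lambda)\quad\text{and}\quad w(v_e)=\sum_{j>e}p^{e-j}|k_j|\leq1. \]
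It remains to see that $v_e\in C^\circ$. If $p^e\equiv1\pmod N$, then $w(v_e-\one)$ is an integer. It is less than $1$, and $v_e\geq\one$. Since $w$ has positive coefficients, $v_e=\one\in C^\circ$. This happens for arbitrarily large $e$. The relation $pv_{e-1}=\bar Ak_e+v_e$ now shows, by descending induction, that every $v_e$ lies in $C^\circ$.

Conversely, suppose that $\rho(h^e)\leq1$ for all $e$. Choose a periodic sequence of points $v_e\in C^\circ\cap(h^e\one+\Lambda)$ with $w(v_e)\leq1$ and $v_0=\one$. Write $v_e=\bar As_e$, where the $s_e\in\R^I$ are strictly positive, form a periodic sequence, and $s_0=s^*$. In particular, $v_e\in\N_+^T$. We have $pv_{e-1}-v_e\in\Lambda$, so Lemma~\ref{round} yields $k_e\in\Z^I$ with
\[ \bar Ak_e=pv_{e-1}-v_e,\qquad k_e=ps_{e-1}+O(1). \]
For large $p$ these vectors are nonnegative, and $|k_e|=pw(v_{e-1})-w(v_e)<p$. Extended by zero, they belong to $D_1$.

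Define $u_e$ by \eqref{states}. Its projection to $\Z^T$ is $v_e$. For $j\notin T$, the $j$-th coordinate of $u_1$ is $p(1-(As^*)_j)+O(1)$, which is at least $L$ for large $p$. Since $Ak_e\leq(p-1)L\one$, the same bound holds for all later $u_e$. So every $u_e$ is positive, and
\[ V_p(\one)\geq\sum_{e\geq1}|k_e|p^{-e}=w(v_0)=\lambda_0. \]
The opposite inequality always holds.
\end{proof}

{\bf Example.} Let $f_1=\xi_1x_1^4+\xi_2x_1^2x_2^3+\xi_3x_2^6$. Then $w=(1/4,1/6)$, $\lambda_0=5/12$, and $\Lambda$ consists of the points $(2a,3b)$ with $a+b$ even. For $g\equiv1,5,7,11\pmod{12}$, the values of $\rho(g)$ are
\[ 5/12,\quad 13/12,\quad 11/12,\quad 7/12, \]
attained at $(1,1)$, $(3,2)$, $(3,1)$, $(1,2)$. For large $p$, the $F$-pure threshold thus equals the log canonical threshold exactly when $p\equiv1,7,11\pmod{12}$. So ${\mathcal E}^\fm$ need not be a group.

\section{Integer coefficients}

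When the columns of $\hat A$ are linearly independent, genericity is unnecessary. This case includes diagonal and binomial hypersurfaces, and more generally all hypersurfaces whose exponents are affinely independent.

\begin{proposition}
Suppose that the columns of $\hat A$ are linearly independent. Replace the $\xi_i$ by nonzero integers, and replace $S$, $K_0$, $K_p$ by $\Z$, $\Q$, $\F_p$. Then Theorems~\ref{main}, \ref{union}, \ref{criterion} and Corollaries~\ref{jump}, \ref{pure} remain true. Moreover, $\fb(t)_0$ is the multiplier ideal of $\fa_0^t$, and $\tau(\fa_p^t)=\fb(t)_p$ for all $t\geq0$ and all primes $p\equiv1\pmod N$ not dividing $\xi_1\cdots\xi_M$.
\end{proposition}

\begin{proof}
Let $p\nmid N\xi_1\cdots\xi_M$ and $q=p^e$. Some $M\times M$ minor of $\hat A$ divides $N$, so $\hat A$ is injective modulo $q$. The vectors $k$ occurring in \eqref{expand} have coordinates less than $q$ and share the value of $Bk$. Their images $Ak$ are therefore distinct modulo $q$. Hence the terms of \eqref{expand} involve distinct members of the monomial basis of $\F_p[x]$ over its subring of $q$-th powers, with nonzero coefficients, and Lemma~\ref{root} holds over $\F_p$.

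That lemma was the only use of genericity in Sections~2, 3, 5 and~6. The formula for $\tau(\fa_p^t)$ follows from Proposition~\ref{tau} and \eqref{classone}. The theorem of Hara-Yoshida then identifies $\fb(t)_0$, as at the end of Section~4.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson and S. Sperber, {\it $A$-hypergeometric series and the Hasse-Witt matrix of a hypersurface}, Finite Fields Appl. {\bf 41} (2016).

\bibitem{AS2} A. Adolphson and S. Sperber, {\it On integrality properties of hypergeometric series}, arXiv preprint, May 2019.

\bibitem{BMS} M. Blickle, M. Musta\c{t}\u{a}, and K. E. Smith, {\it Discreteness and rationality of $F$-thresholds}, Michigan Math. J. {\bf 57} (2008).

\bibitem{BuMS} N. Budur, M. Musta\c{t}\u{a}, and M. Saito, {\it Roots of Bernstein-Sato polynomials for monomial ideals: a positive characteristic approach}, Math. Res. Lett. {\bf 13} (2006).

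\bibitem{F} R. Fedder, {\it $F$-purity and rational singularity}, Trans. Amer. Math. Soc. {\bf 278} (1983).

\bibitem{G} R. E. Gomory, {\it On the relation between integer and noninteger solutions to linear programs}, Proc. Nat. Acad. Sci. U.S.A. {\bf 53} (1965).

\bibitem{HY} N. Hara and K. Yoshida, {\it A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. {\bf 355} (2003).

\bibitem{H1} D. J. Hern\'andez, {\it $F$-invariants of diagonal hypersurfaces}, Proc. Amer. Math. Soc. {\bf 143} (2015).

\bibitem{H2} D. J. Hern\'andez, {\it $F$-pure thresholds of binomial hypersurfaces}, Proc. Amer. Math. Soc. {\bf 142} (2014).

\bibitem{H3} D. J. Hern\'andez, {\it $F$-purity versus log canonicity for polynomials}, Nagoya Math. J. {\bf 224} (2016).

\bibitem{HTW0} D. J. Hern\'andez, P. Teixeira, and E. E. Witt, {\it Frobenius powers}, Math. Z. {\bf 296} (2020).

\bibitem{HTW} D. J. Hern\'andez, P. Teixeira, and E. E. Witt, {\it Frobenius powers of some monomial ideals}, J. Pure Appl. Algebra {\bf 224} (2020).

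\bibitem{MS} M. Musta\c{t}\u{a} and V. Srinivas, {\it Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. {\bf 204} (2011).

\bibitem{MTW} M. Musta\c{t}\u{a}, S. Takagi, and K.-i. Watanabe, {\it $F$-thresholds and Bernstein-Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005.

\bibitem{Sch} A. Schrijver, {\it Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{ST} T. Shibuta and S. Takagi, {\it Log canonical thresholds of binomial ideals}, Manuscripta Math. {\bf 130} (2009).

\bibitem{SV} K. E. Smith and A. Vraciu, {\it Values of the $F$-pure threshold for homogeneous polynomials}, J. London Math. Soc. {\bf 108} (2023).

\bibitem{T} S. Takagi, {\it Adjoint ideals and a correspondence between log canonicity and $F$-purity}, Algebra Number Theory {\bf 7} (2013).

\bibitem{W} D. Wan, {\it Newton polygons of zeta functions and $L$ functions}, Ann. of Math. {\bf 137} (1993).

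\end{thebibliography}

\end{document}
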